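\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newcommand\R{\mathbb{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\ee{\varepsilon}
\newcommand\cvd{\hfill$\blacksquare$\medbreak}
\newcommand\proof{\noindent{\it Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\title{Sharp double resonance conditions for\\ one-sided superlinear nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic solutions of $x''+f(t,x)=0$ when $f$ is superlinear at $-\infty$ and its slope at $+\infty$ may reach two consecutive asymptotes of the Dancer--Fu\v c\'\i k spectrum. An explicit example shows that the Landesman--Lazer conditions proposed by Sfecci do not imply existence, and we find conditions that do. At the upper asymptote no Landesman--Lazer condition is needed. At the lower one, no sublinear margin works for all superlinear terms. For a given regular superlinear term we locate the resonance exactly, and prove a double Landesman--Lazer theorem which is optimal up to arbitrarily small constants. Time-dependent superlinear terms are also treated.
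\end{abstract}

\section{Introduction}

We look for $T$-periodic solutions of
\begin{equation}\label{eq}
x''+f(t,x)=0\,,
\end{equation}
where $f:\R^2\to\R$ is continuous and $T$-periodic in $t$. The nontrivial solutions of the model equation $x''+\mu x^+-\nu x^-=0$ have period $\pi/\sqrt\mu+\pi/\sqrt\nu$. This equals $T/j$ on the $j$-th curve of the Dancer--Fu\v c\'\i k spectrum \cite{Da,Fu}, which approaches the line $\mu=\mu_j$ as $\nu\to+\infty$. Here and below,
$$
\omega_j=j\pi/T\,,\qquad \mu_j=\omega_j^2\,,\qquad \phi_j(t)=|\sin\omega_jt|\,.
$$
Our subject is the limit case $\nu=+\infty$.

\begin{itemize}
\item[{\bf(B)}] {\sl For some integer $N\ge0$, uniformly in $t$,}
$$
\lim_{x\to-\infty}\frac{f(t,x)}x=+\infty\,,\qquad
\mu_N\le\liminf_{x\to+\infty}\frac{f(t,x)}x\le\limsup_{x\to+\infty}\frac{f(t,x)}x\le\mu_{N+1}\,.
$$
\end{itemize}
We call the restriction of $f$ to $x\le0$ the {\em wall}. The closest earlier results are the following.
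\begin{itemize}
\item Fabry and Habets \cite{FH} proved existence for a superlinear wall in the nonresonant case.
\item Resonance has been treated through Landesman--Lazer conditions for finite $\nu$ \cite{Fa}, for a repulsive singularity \cite{FG} and for elastic impacts \cite{S2}.
\item Bonheure, Fabry and Smets \cite{BFS} gave such conditions for bounded perturbations of isochronous oscillators, including jumping and singular ones.
\end{itemize}
For a superlinear wall at double resonance, Sfecci \cite[Theorems 1.1 and 1.2]{S} states that a $T$-periodic solution exists if $N\ge1$, $\mu_Nx-c\le f\le\mu_{N+1}x+c$ for $x>0$, and, for all $\theta$,
\begin{equation}\label{old}
\begin{aligned}
&\int_0^T\liminf_{x\to+\infty}(f(t,x)-\mu_Nx)\,\phi_N(t-\theta)\,dt>0\,,\\
&\int_0^T\limsup_{x\to+\infty}(f(t,x)-\mu_{N+1}x)\,\phi_{N+1}(t-\theta)\,dt<0\,.
\end{aligned}
\end{equation}
In the first of those theorems $\phi_j$ is replaced by one of its arches. The second requires a hypothesis (H) on the time dependence of the wall, which holds if the wall is autonomous up to a bounded term. Both statements turn out to be false.

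\begin{theorem}\label{ex}
Let $N\ge1$ and
$$
f(t,x)=-\ee\cos2\omega_Nt+\mu_N\cdot
\begin{cases}
\frac12\,x(x-2)(x-4) & x\le0\,,\\[1mm]
x+3x/\sqrt{1+2x} & x\ge0\,.
\end{cases}
$$
For every small $\ee\ne0$, equation \eqref{eq} has no $T$-periodic solution.
\end{theorem}

This $f$ satisfies every hypothesis of the two theorems, because $f-\mu_Nx\to+\infty$ and $f-\mu_{N+1}x\to-\infty$ as $x\to+\infty$.

The mechanism is simple. A solution reaching $x=0$ with large speed $v$ stays in the wall for a time much longer than $1/v$, whereas a bounded term changes the time of a rotation only by $O(1/v)$. This delay harms at $\mu_N$ but helps at $\mu_{N+1}$. Indeed, the second condition in \eqref{old} can be removed, with no assumption on the wall beyond {\bf(B)}.

\begin{theorem}\label{free}
Assume {\bf(B)} and, for some constant $c$,
\begin{itemize}
\item[{\bf(L1)}] $\displaystyle\int_0^T\liminf_{x\to+\infty}\frac{f(t,x)}x\,dt>\mu_NT$,
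\item[{\bf(U1)}] $f(t,x)\le\mu_{N+1}x+c$ for all $t$ and all $x\ge0$.
\end{itemize}
Then \eqref{eq} has a $T$-periodic solution.
\end{theorem}

Condition {\bf(L1)} is a nonuniform nonresonance condition of the usual kind; the new point is {\bf(U1)}. To go beyond these conditions one must take the wall into account.

A {\em model wall} is a continuous nondecreasing function $g:(-\infty,0]\to(-\infty,0]$ with $g(x)/x\to+\infty$ as $x\to-\infty$. Put $G(x)=\int_0^xg$ and define the {\em depth} $d(v)$, for $v>0$, by
$$
G(-d(v))=v^2/2\,.
$$
Then $d(v)\to+\infty$ and $d(v)/v\to0$ as $v\to+\infty$. We call $g$ {\em regular} if, near $-\infty$, it is $C^1$ and $\frac12\le Gg'/g^2\le C$. Examples are $-|x|^p$ with $p>1$, $1-e^{-x}$ and $x\log(1+|x|)$. For regular $g$ and $K\ge1$, we define $g_K(x)$ for large $x$ by
\begin{equation}\label{gK}
x=\frac v{\omega_K}-d(v)\,,\qquad
g_K(x)=\mu_Kx+\mu_K\Big(d(v)+\frac{v\,d'(v)}{1-\omega_Kd'(v)}\Big).
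\end{equation}
Resonance takes place at $g_K(x)$, and not at $\mu_Kx$.

\begin{theorem}\label{exact}
Assume {\bf(B)} with $N\ge1$. Let $g$ be a regular model wall with $f(t,x)-g(x)=o(g(x)/x)$ as $x\to-\infty$, uniformly in $t$. Suppose that, for all $\theta$,
\begin{itemize}
\item[{\bf(L2)}] $f\ge g_N-c$ for large $x$, and
$$\int_0^T\liminf_{x\to+\infty}(f(t,x)-g_N(x))\,\phi_N(t-\theta)\,dt>0\,;$$
\item[{\bf(U2)}] $f\le g_{N+1}+c$ for large $x$, and
$$\int_0^T\limsup_{x\to+\infty}(f(t,x)-g_{N+1}(x))\,\phi_{N+1}(t-\theta)\,dt<0\,.$$
\end{itemize}
Then \eqref{eq} has a $T$-periodic solution.
\end{theorem}

A time-dependent weight in the wall puts a sum of point values on the right-hand side of these conditions.

\begin{theorem}\label{weight}
Assume {\bf(B)} with $N\ge1$. Let $g$ be a model wall with $f(t,x)/g(x)\to q(t)>0$ as $x\to-\infty$, uniformly in $t$. Suppose that, for some $\alpha\in[0,1]$ and all $k>0$, $d(kv)/d(v)\to k^\alpha$ as $v\to+\infty$. Set
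$$
\kappa=(1+\alpha)\int_0^\pi\sin^{1+\alpha}s\,ds\,,\qquad
W_K(\theta)=\kappa\,\omega_K^{1+\alpha}\sum_{j=1}^Kq\Big(\theta+\frac{jT}K\Big)^{-\alpha/2},
$$
and suppose that, for all $\theta$,
\begin{itemize}
\item[{\bf(L3)}] $f\ge\mu_Nx-c\,d(x)$ for large $x$, and
$$\int_0^T\liminf_{x\to+\infty}\frac{f(t,x)-\mu_Nx}{d(x)}\,\phi_N(t-\theta)^{1+\alpha}dt>W_N(\theta)\,;$$
\item[{\bf(U3)}] $f\le\mu_{N+1}x+c\,d(x)$ for large $x$, and
$$\int_0^T\limsup_{x\to+\infty}\frac{f(t,x)-\mu_{N+1}x}{d(x)}\,\phi_{N+1}(t-\theta)^{1+\alpha}dt<W_{N+1}(\theta)\,.$$
\end{itemize}
Then \eqref{eq} has a $T$-periodic solution.
\end{theorem}

Any lower condition may be combined with any upper condition, each being understood together with its assumption on the wall. With {\bf(L1)}, the value $N=0$ is allowed.

The scale $d(x)$ remains the right one when the wall is bounded from one side only and depends on time in an arbitrary way. Here we add a nonquadraticity condition in the spirit of \cite{CM}. Let $F(t,x)=\int_0^xf(t,\xi)\,d\xi$.

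\begin{theorem}\label{rough}
Assume {\bf(B)} with $N\ge1$, and {\bf(U1)}. Let $g$ be a model wall with $f(t,x)\le g(x)$ near $-\infty$. If, uniformly in $t$,
\begin{equation}\label{L4}
\lim_{x\to+\infty}\frac{f(t,x)-\mu_Nx}{d(x)}=\lim_{x\to+\infty}\frac{2F(t,x)-xf(t,x)}{x\,d(x)}=+\infty\,,
\end{equation}
then \eqref{eq} has a $T$-periodic solution.
\end{theorem}

The last theorem shows that these results are optimal.

\begin{theorem}\label{sharp}
Let $g$ be a regular model wall, $K\ge1$ and $\eta>0$. There is an $f$ with $|f-g|\le\eta$ near $-\infty$ and $|f-g_K|\le\eta$ near $+\infty$ for which \eqref{eq} has no $T$-periodic solution. As a consequence:
\begin{itemize}
\item[(a)] The bound $0$ cannot be lowered in {\bf(L2)} or raised in {\bf(U2)}.
\item[(b)] Equality cannot be allowed in the integral condition of {\bf(L3)} or {\bf(U3)}, and positive finite limits do not suffice in \eqref{L4}.
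\item[(c)] Theorem~\ref{free} becomes false if, for $N\ge1$, {\bf(L1)} is replaced by ``$f\ge\mu_Nx+\gamma(x)$ for large $x$'', whatever the function $\gamma(x)=o(x)$. It also becomes false if {\bf(U1)} is replaced by ``$f\le\mu_{N+1}x+\gamma(x)$ for large $x$'', whatever the function $\gamma(x)\to+\infty$.
\end{itemize}
\end{theorem}

\begin{example}\label{power}
Let $g(x)=-|x|^p$ with $p>1$. Then $\alpha=2/(p+1)$, $d(v)=(v^2/\alpha)^{\alpha/2}$, and
$$
g_K(x)=\mu_Kx+b_Kx^\alpha+O(x^{2\alpha-1})\,,\qquad b_K=(1+\alpha)\mu_K(\mu_K/\alpha)^{\alpha/2}.
$$
Consider all $f$ with $f\sim-|x|^p$ at $-\infty$ and $f=\mu_Kx+bx^\alpha+o(x^\alpha)$ at $+\infty$, uniformly in $t$. All of them admit a $T$-periodic solution if and only if $b\ne b_K$. For $b>b_K$ use {\bf(L3)} and {\bf(U1)} with $N=K$; for $b<b_K$ use {\bf(L1)} and {\bf(U3)} with $N=K-1$.

The wall $x^3+x^5\sin^2t$, with $T=\pi$, violates (H). Theorem~\ref{rough} applies to it if $f=\mu_Nx+bx^\beta+o(x^\beta)$ at $+\infty$, with $b>0$ and $\frac12<\beta<1$.
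\end{example}

\section{Proof of Theorems~\ref{free}, \ref{exact} and~\ref{weight}}

We follow the continuation scheme of \cite{FH,S}, and split large solutions into arcs as in \cite{FG,S}. Put $\mu=(\mu_N+\mu_{N+1})/2$ and fix $\nu>0$ such that
\begin{equation}\label{munu}
\frac T{N+1}<\frac\pi{\sqrt\mu}<\frac\pi{\sqrt\mu}+\frac\pi{\sqrt\nu}<\frac TN\qquad(T/0=+\infty).
\end{equation}
We consider the equations
\begin{equation}\label{eqh}
x''+h(t,x)=0\,,\qquad h\in\cH\,,
\end{equation}
where $\cH$ is a family of continuous functions, $T$-periodic in $t$ and uniformly bounded for $x$ in bounded sets. The family will be of one of two types:
\begin{itemize}
\item[I.] {\bf(B)} holds uniformly in $h\in\cH$.
\item[II.] For some $C$, every $h\in\cH$ satisfies $h=\mu x$ for $x\ge C$ and $h\le\nu x+C$ for $x\le0$.
\end{itemize}
In both cases $|h|\le C(1+x)$ for $x\ge0$ and $h\le\nu x+C$ for $x\le0$.

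Let $\cH_f$ consist of the functions $h$ which equal $f$ for $x\le0$ and lie between $f$ and $\mu x$ for $x\ge0$. This family is of type I. When $N=0$, the only type I family we consider is $\cH_f$, under {\bf(L1)}. We say that a family has an {\em a priori bound} if the $T$-periodic solutions of \eqref{eqh} are bounded in $C^1$.

We shall prove that $\cH_f$ (Proposition~\ref{apb}) and all type II families (Lemma~\ref{arcs}) have a priori bounds. The three theorems then follow from three successive homotopies:
\begin{itemize}
\item from $f$ to $f+\min\{1,x^+\}(\mu x-f)$, along a segment, which lies in $\cH_f$;
\item from there to $\mu x^+-\nu x^-$, along a segment, which is of type II;
\item through $\mu^{(\lambda)}x^+-\nu^{(\lambda)}x^-$, with $1/\sqrt{\mu^{(\lambda)}}+1/\sqrt{\nu^{(\lambda)}}$ constant, until the two coefficients agree.
\end{itemize}
By \eqref{munu}, zero is the only $T$-periodic solution along the last homotopy. The final equation is linear, so the Leray--Schauder degree on large balls is $\pm1$ throughout.

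\subsection{Some preliminary lemmas}

We begin with a form of the elastic property (compare \cite{FS,S}).

\begin{lemma}\label{elastic}
Let $\cH$ be of type I or II. For every $R$ there is $R'$ such that a $T$-periodic solution of \eqref{eqh} with $|x|+|x'|\le R$ at one instant has $|x|+|x'|\le R'$ at all instants.
\end{lemma}

\proof
On an interval of length at most $T$ where $x$ does not change sign, $|x|+|x'|$ is bounded in terms of its initial value. If $x\ge0$, this is Gronwall's inequality. If $x\le0$, the inequality $x''\ge-C$ bounds $x$ from below, and then $x''$ is bounded. Gronwall's inequality also gives $\tau_0\in(0,T)$ such that a solution leaving $x=0$ with $x'\ge1$ stays positive for a time longer than $\tau_0$.

Suppose $|x|+|x'|\le R$ at $t_0$, and let $t\in[t_0,t_0+\tau_0]$. Let $t^*$ be the last instant of $[t_0,t]$ that is either $t_0$ or a zero of $x$ with $|x'|\le1$. The zeros in $(t^*,t]$ are simple, and an upward crossing is followed by no other zero there. So there are at most two of them. The first observation, used three times, bounds $|x|+|x'|$ at $t$. Finitely many such steps cover a period.
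\cvd

In what follows we work with sequences of solutions and usually omit the index. The symbols $\to$, $\sim$ and $o(1)$ refer to the sequence.

\begin{lemma}\label{arcs}
Families of type II have an a priori bound. For a family of type I, every sequence of $T$-periodic solutions which is unbounded in $C^1$ has a subsequence with the following properties, where $K\in\{N,N+1\}$, $K\ge1$, $\omega=\omega_K$ and $L=T/K$.
\begin{itemize}
\item[(i)] There are $a_1<b_1<\dots<a_K<b_K<a_{K+1}=a_1+T$ with $x>0$ on $(a_j,b_j)$ and $x<0$ on $(b_j,a_{j+1})$. For some $\theta$, we have $a_j\to\theta+(j-1)L$ and $b_j\to\theta+jL$.
\item[(ii)] The speeds $v_j=x'(a_j)$ tend to $+\infty$, and $x/v_j-\omega^{-1}\sin\omega(t-a_j)\to0$ in $C^1[a_j,b_j]$.
\item[(iii)] On $(b_j,a_{j+1})$ the solution has a single critical point, where $x=-\delta_j\to-\infty$. On this arc $-2v_j\le x'\le2v_{j+1}$.
\item[(iv)] With $\ell_j=b_j-a_j$ and $\sigma_j=a_{j+1}-b_j$,
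\begin{equation}\label{balance}
\sum_{j=1}^K(L-\ell_j)=\sum_{j=1}^K\sigma_j\,,
\end{equation}
\begin{equation}\label{Ij}
(1+o(1))\,\omega v_j(L-\ell_j)=I_j:=\int_{a_j}^{b_j}(h(t,x)-\mu_Kx)\sin\frac{\pi(t-a_j)}{\ell_j}\,dt\,.
\end{equation}
\end{itemize}
\end{lemma}

\proof
Take a sequence with $\|x\|_{C^1}\to+\infty$, for either type. By Lemma~\ref{elastic}, $\min(|x|+|x'|)\to+\infty$. Hence zeros are simple, and every critical point with $x<0$ is a strict minimum. In particular $x$ is not everywhere negative.

If $x$ were everywhere positive, then $\min x\to+\infty$ and $\int_0^Th/x=-\int_0^T(x'/x)^2\le0$. This is impossible for type II and for $N\ge1$. For $\cH_f$ with $N=0$, it contradicts {\bf(L1)} by Fatou's lemma. So $x$ changes sign. Its positive arcs are longer than $\tau_0$, and we may assume that their number $K\ge1$ in a period is constant.

{\em Positive arcs.} The functions $x(a_j+\cdot)/v_j$ are bounded in $C^2[0,\ell_j]$. Along a subsequence, $\ell_j\to\ell$ and they converge in $C^1$ to a nonnegative solution of
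$$
u''+p(s)u=0\,,\qquad u(0)=u(\ell)=0\,,\qquad u'(0)=1\,,
$$
where $\mu_N\le p\le\mu_{N+1}$, and $p=\mu$ for type II. We have $\int_0^\ell(p-\pi^2/\ell^2)\,u\sin(\pi s/\ell)\,ds=0$. Thus $T/(N+1)\le\ell\le T/N$, and $\ell=\pi/\sqrt\mu$ for type II. If $\ell=T/k$ with $k\in\{N,N+1\}$, the same identity forces $u=\omega_k^{-1}\sin\omega_ks$.

{\em Negative arcs.} Put $w=-x$ and $\varphi=\sin(\pi(t-b_j)/\sigma_j)$. From $w''\le-\nu w+C$ we get
$$
(\nu-\pi^2/\sigma_j^2)\int_{b_j}^{a_{j+1}}w\varphi\,dt\le C\sigma_j\,.
$$
The function $w+\frac C2(t-b_j)(a_{j+1}-t)$ is concave and $\max w=\delta_j\to+\infty$, so $\sigma_j^{-1}\int w\varphi\to+\infty$. Hence $\limsup\sigma_j\le\pi/\sqrt\nu$. For type I this works with arbitrarily large $\nu$, so $\sigma_j\to0$.

For type II we obtain $K\pi/\sqrt\mu\le T\le K(\pi/\sqrt\mu+\pi/\sqrt\nu)$. By \eqref{munu} this gives $N<K<N+1$, which is impossible.

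For type I the limits of the $\ell_j$ add up to $T$. Hence $K\in\{N,N+1\}$ and each limit equals $T/K$, which gives (i) and (ii). The bounds on $x'$ in (iii) follow from $x''\ge-C$ and $x'(b_j)\sim-v_j$. Identity \eqref{balance} says that the arcs fill a period. Finally, two integrations by parts give
$$
I_j=\Big(\frac{\pi^2}{\ell_j^2}-\frac{\pi^2}{L^2}\Big)\int_{a_j}^{b_j}x\sin\frac{\pi(t-a_j)}{\ell_j}\,dt
=(1+o(1))\,\frac{2\omega^2(L-\ell_j)}L\cdot\frac{v_jL}{2\omega}\,,
$$
which is \eqref{Ij}.
\cvd

For a model wall, $G$ is convex and $G(0)=0$. Therefore
\begin{equation}\label{convex}
G(ux)\le uG(x)\quad(0\le u\le1)\,,\qquad d(kv)\le k^2d(v)\quad(k\ge1)\,.
\end{equation}

\begin{lemma}\label{wall}
Let $g$ be a model wall with $f(t,x)/g(x)\to q(t)>0$ as $x\to-\infty$, uniformly in $t$. Take a sequence as in Lemma~\ref{arcs} for $\cH_f$, and put $q_j=q(\theta+jL)$ and $v=v_1$. Then, uniformly on $[b_j,a_{j+1}]$,
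\begin{equation}\label{energy}
x'^2=(2q_j+o(1))\,(G(-\delta_j)-G(x))\,.
\end{equation}
Moreover $v_j\sim v$, $2q_jG(-\delta_j)\sim v^2$, and
\begin{equation}\label{sigma}
\sigma_j\sim\frac{2\delta_j}v\int_0^1\Big(1-\frac{G(-u\delta_j)}{G(-\delta_j)}\Big)^{-1/2}du\le\frac{4\delta_j}v\,.
\end{equation}
\end{lemma}

\proof
The function $q$ is continuous and the arc shrinks to $\theta+jL$. So, for each $\eta>0$, eventually $|f(t,x)-q_jg(x)|\le\eta|g(x)|+C_\eta$ on the arc. Integrating along either monotone branch, starting from the minimum,
$$
\Big|\frac{x'^2}2-q_j(G(-\delta_j)-G(x))\Big|\le\eta\,(G(-\delta_j)-G(x))+C_\eta(x+\delta_j)\,.
$$
By \eqref{convex}, $G(-\delta_j)-G(x)\ge(x+\delta_j)\,G(-\delta_j)/\delta_j$, and $G(-\delta_j)/\delta_j\to+\infty$. This proves \eqref{energy}. At $x=0$ it gives $v_j^2\sim v_{j+1}^2\sim2q_jG(-\delta_j)$. Integrating $dx/|x'|$ gives \eqref{sigma}, whose integrand is at most $(1-u)^{-1/2}$ by \eqref{convex}.
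\cvd

For Theorem~\ref{exact} we complete the wall to an isochronous oscillator, using Urabe's description of such potentials \cite{U}. The two claims below are proved in Section~\ref{claims}. Fix $K\ge1$, $\omega=\omega_K$ and $L=T/K$.

\begin{claim}\label{cD}
If $g$ is a regular model wall, there is $D\in C^2[0,+\infty)$, equal to $d$ for large $v$, such that
\begin{equation}\label{D}
\begin{gathered}
D(0)=0\,,\quad D'(0)=\frac1{2\omega}\,,\quad D'>0\,,\quad D(+\infty)=+\infty\,,\quad D'(+\infty)=0\,,\\
0\le-vD''\le CD'\,,\qquad -vD''<\frac1{2\omega}\,.
\end{gathered}
\end{equation}
\end{claim}

For any $D$ satisfying \eqref{D}, define $V:\R\to\R$ by
\begin{equation}\label{V}
V(-D(v))=V(v/\omega-D(v))=v^2/2\,,\qquad v\ge0\,.
\end{equation}
If $D$ comes from Claim~\ref{cD}, then $V'=g$ near $-\infty$. Also $V'=g_K$ near $+\infty$, since $V'(v/\omega-D)=\omega v/(1-\omega D')$.

For $r>0$, let $X(s,r)$ solve $X_{ss}+V'(X)=0$ with $X(0,r)=r/\omega-D(r)$ and $X_s(0,r)=0$. Put $\psi=\partial X/\partial r$.

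\begin{claim}\label{cV}
$V$ is $C^2$, with $V''>0$, $V''(0)=4\omega^2$ and $V''(+\infty)=\omega^2$. Each $X(\cdot,r)$ has minimal period $L$. Moreover:
\begin{itemize}
\item[(i)] $X$ and $\psi$ are even and $L$-periodic in $s$, strictly decreasing on $[0,L/2]$, and $|\psi|\le1/\omega$;
\item[(ii)] $X/r$ and $\psi$ tend to $\omega^{-1}|\cos\omega s|$ uniformly as $r\to+\infty$;
\item[(iii)] $\psi\ge0$ where $X\ge0$, and $|\psi|\le CD(r)/r$ where $X\le0$.
\end{itemize}
\end{claim}

Differentiating $X_s^2/2+V(X)=r^2/2$ in $r$ gives $X_sX_{sr}-X_{ss}X_r=r$. Hence $(s,r)\mapsto(X,X_s)$ is a diffeomorphism from $(\R/L\mathbb Z)\times(0,+\infty)$ onto the punctured plane. In these coordinates, a solution of $x''+V'(x)+e(t)=0$ which avoids the origin satisfies
\begin{equation}\label{angle}
r=\sqrt{x'^2+2V(x)}\,,\qquad s'=1+e(t)\,\psi(s,r)/r\,,
\end{equation}
and each clockwise turn increases $s$ by $L$.

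\subsection{The a priori bound}

\begin{proposition}\label{apb}
Assume {\bf(B)}, one of {\bf(L1)}--{\bf(L3)} and one of {\bf(U1)}--{\bf(U3)}. Then $\cH_f$ has an a priori bound.
\end{proposition}

\proof
Otherwise, take a sequence as in Lemma~\ref{arcs}. We show that each lower condition excludes $K=N$ and each upper condition excludes $K=N+1$. Recall that $\min\{f,\mu x\}\le h\le\max\{f,\mu x\}$ for $x\ge0$. By Lemma~\ref{arcs}, $x(t)\to+\infty$ for almost every $t$.

\smallskip
{\em Condition {\bf(L1)}, $K=N$.} By \eqref{Ij}, $I_j/v_j\to0$. The integrand of $I_j/v_j$ is bounded below by $-o(1)$. Fatou's lemma and summation over $j$ give
$$
\int_0^T\Big(\min\Big\{\liminf_{x\to+\infty}\frac{f(t,x)}x,\,\mu\Big\}-\mu_N\Big)\phi_N(t-\theta)^2\,dt\le0\,.
$$
The integrand is nonnegative, so it vanishes almost everywhere. This contradicts {\bf(L1)}.

\smallskip
{\em Condition {\bf(U1)}, $K=N+1$.} Here $I_j\le C$, so $L-\ell_j\le C/v_j$. By Lemma~\ref{arcs}(iii), $\sigma_j\ge\delta_j/(2v_j)$ and $\delta_j\to+\infty$. Thus eventually $L-\ell_j<\sigma_j$ for every $j$, contradicting \eqref{balance}.

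\smallskip
{\em Conditions {\bf(L2)} and {\bf(U2)}.} Take $D$ and $V$ from Claim~\ref{cD} and \eqref{V}, for the present $K$. Put $e(t)=h(t,x(t))-V'(x(t))$. Lemma~\ref{wall} applies with $q=1$ and with $V'|_{x\le0}$ as model wall. Together with Lemma~\ref{arcs}(ii), it shows that $r(t)/v\to1$ uniformly. The solution makes $K$ turns and $KL=T$, so \eqref{angle} gives
\begin{equation}\label{key}
\int_{a_1}^{a_1+T}e\,\psi\,\frac vr\,dt=0\,.
\end{equation}

We first show that the negative arcs contribute $o(1)$. On them, $|\psi|\le CD(v)/v$ by Claim~\ref{cV}(iii) and the concavity of $D$. Also $|e|\le\eta V'(x)/x+C_\eta$ for every $\eta>0$. Write $\delta_j=D(w)$, so that $w\sim v$. Using \eqref{energy} and substituting $x=-D(\rho)$,
$$
\int_{b_j}^{a_{j+1}}\frac{V'(x)}x\,dt\sim2\int_0^w\frac\rho{D(\rho)}\,\frac{d\rho}{\sqrt{w^2-\rho^2}}\le\frac{\pi w}{D(w)}\,,
$$
because $\rho/D(\rho)$ is nondecreasing. The contribution of these arcs is therefore at most $C\eta+o(1)$ in absolute value, for every $\eta>0$.

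On the positive arcs the weight $\psi v/r$ is nonnegative and bounded. Claim~\ref{cV}(ii) gives $\psi-x/r\to0$, so the weight tends to $\omega^{-1}\phi_K(t-\theta)$.

Let $K=N$. Since $\mu x-g_N(x)\to+\infty$, we have $e\ge-C$ on these arcs, and $\liminf e(t)\ge\liminf_{x\to+\infty}(f(t,x)-g_N(x))$ almost everywhere. By Fatou's lemma, \eqref{key} contradicts {\bf(L2)}. For $K=N+1$ we have $\mu x-g_{N+1}(x)\to-\infty$, all these inequalities are reversed, and \eqref{key} contradicts {\bf(U2)}.

\smallskip
{\em Conditions {\bf(L3)} and {\bf(U3)}.} As $d$ is monotone, $d(kv)/d(v)\to k_0^\alpha$ whenever $k\to k_0>0$. Hence Lemma~\ref{wall} gives $\delta_j\sim q_j^{-\alpha/2}d(v)$. By inversion, $G(-u\delta_j)/G(-\delta_j)\to u^{2/\alpha}$ for $0<u<1$, the limit being $0$ if $\alpha=0$. The substitution $u=\sin^\alpha s$ shows that $2\int_0^1(1-u^{2/\alpha})^{-1/2}du=\kappa$, and this also holds for $\alpha=0$. Dominated convergence in \eqref{sigma} yields $\sigma_j\sim\kappa q_j^{-\alpha/2}d(v)/v$. By \eqref{balance} and \eqref{Ij},
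\begin{equation}\label{key2}
\sum_{j=1}^K(1+o(1))\frac{I_j}{d(v)}\to\omega^{-\alpha}W_K(\theta)\,.
\end{equation}

For almost every $t$ we have $d(x(t))/d(v)\to\omega^{-\alpha}\phi_K(t-\theta)^\alpha$. If $K=N$, the integrand of $I_j/d(v)$ is bounded below, by {\bf(L3)} and \eqref{convex}, and $(\mu-\mu_N)x/d(x)\to+\infty$ as $x\to+\infty$. By Fatou's lemma, the lower limit of the sum in \eqref{key2} is at least $\omega^{-\alpha}$ times the integral in {\bf(L3)}. This is a contradiction. The case $K=N+1$ is the same, with reversed inequalities.
\cvd

\subsection{Proof of Claims~\ref{cD} and~\ref{cV}}\label{claims}

\noindent{\it Proof of Claim~\ref{cD}.}
For large $v$, at the point $x=-d(v)$,
\begin{equation}\label{dg}
d'=\frac v{|g|}\le\frac{2d}v\,,\qquad \frac{Gg'}{g^2}=\frac12\Big(1-\frac{vd''}{d'}\Big).
\end{equation}
So $d'\to0$, and regularity means that $0\le-vd''\le Cd'$ for large $v$. Since $d/v\to0$, there are arbitrarily large $v_0$ with $d(v_0)>v_0d'(v_0)$. Choose one beyond which these inequalities hold and $d'$, $-vd''$ are at most $1/(8\omega)$.

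Extend $d'|_{[v_0,+\infty)}$ to a nonincreasing $m\in C^1[0,+\infty)$, constant to the left of a point close to $v_0$. This can be done so that
$$
m\le\frac1{4\omega}\,,\qquad -vm'\le\frac1{4\omega}\,,\qquad A:=d(v_0)-\int_0^{v_0}m>0\,.
$$
Take a nonincreasing, compactly supported $\chi\in C^1[0,+\infty)$ with $\chi(0)=1$ and $-v\chi'(v)<1/2$. Define $D$ by
$$
D(0)=0\,,\qquad D'(v)=m(v)+\chi(v/\rho)\Big(\frac1{2\omega}-m(v)\Big).
$$
The integral of the last term over $(0,+\infty)$ takes every positive value as $\rho>0$ varies. Choose $\rho$ so that it equals $A$. Then $D=d$ for large $v$, and \eqref{D} follows by differentiation.
\cvd

\noindent{\it Proof of Claim~\ref{cV}.}
Put $R(v)=v/\omega-D(v)$, so that $R'\ge1/(2\omega)$. From \eqref{V},
$$
V''(-D)=\frac{D'-vD''}{D'^3}>0\,,\qquad V''(R)=\frac{R'+vD''}{R'^3}>0\,.
$$
Both expressions equal $4\omega^2$ at $v=0$, and the second tends to $\omega^2$ as $v\to+\infty$. The times which $X(\cdot,r)$ spends in $x<0$ and in $x>0$ during one turn are
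$$
\tau(r)=2\int_0^{\pi/2}D'(r\sin\xi)\,d\xi\,,\qquad 2\int_0^{\pi/2}R'(r\sin\xi)\,d\xi\,.
$$
Their sum is $\pi/\omega=L$.

(i) The assertions on $X$ are clear, and $\psi$ inherits its symmetries. The function $\psi$ solves $\psi_{ss}+V''(X)\psi=0$, with
$$
\psi(0)=R'(r)>0\,,\qquad\psi(L/2)=-D'(r)<0\,,\qquad\psi_s(0)=\psi_s(L/2)=0\,.
$$
The solution $X_s$ of the same equation has no zero in $(0,L/2)$. By Sturm separation, $\psi$ has exactly one. As $V''>0$, $\psi$ is strictly concave before this zero and strictly convex after it. Hence $\psi_s<0$ on $(0,L/2)$. (A similar Sturm argument is used in \cite{OR}.)

(ii) Since $V''(+\infty)=\omega^2$, first $X/r$ and then $\psi$ converge to $\omega^{-1}\cos\omega s$ on compact subsets of $[0,L/2)$. Both are monotone on $[0,L/2]$ and tend to $0$ at $L/2$, so the convergence is uniform.

(iii) At $s=(L-\tau(r))/2$ we have $X=0$ and $X_s=-r$. Differentiating in $r$ gives $\psi=-r\tau'(r)/2$ at this point. By \eqref{D}, this value lies in $[0,C\tau(r)/2]$. Convexity of $V$ gives $\tau(r)\le4D(r)/r$, as in \eqref{sigma}, and concavity of $D$ gives $D'(r)\le D(r)/r$. The conclusion follows from (i).
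\cvd

\section{Walls with arbitrary time dependence}

We now prove Theorem~\ref{rough}. Instead of bounding all periodic solutions, we bound those whose action is not too negative, and then show that such a solution exists. On $E=H^1(\R/T\mathbb Z)$, put
$$
J_h(x)=\int_0^T\Big(\frac{x'(t)^2}2-\int_0^{x(t)}h(t,\xi)\,d\xi\Big)dt\,.
$$
Let $\chi_M(x)=\min\{1,(|x|-M)^+\}$. For large $M$, define $f_M=f$ for $x\ge0$ and $f_M=f+\chi_M(g-f)$ for $x\le0$. Then $f\le f_M\le g$ on a fixed neighbourhood of $-\infty$, so the $f_M$ form a family of type I.

\begin{lemma}\label{action}
For every $a\in\R$ there is $R_a$, independent of $M$, such that every $T$-periodic solution of $x''+f_M(t,x)=0$ with $J_{f_M}(x)\ge a$ satisfies $\|x\|_\infty\le R_a$.
\end{lemma}

\proof
It suffices to show that the action tends to $-\infty$ along every sequence as in Lemma~\ref{arcs}.

The $j$-th positive arc contributes $-\frac12\int(2F-xf)\,dt$. On its middle third, $x\ge v_j/(2\omega)$. By \eqref{L4} and \eqref{convex}, the contribution divided by $v_jd(v_j)$ tends to $-\infty$.

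On the $j$-th negative arc, the primitive of $f_M$ is bounded below. Integration along the two monotone branches gives $G(-\delta_j)\le C+\min\{v_j,v_{j+1}\}^2$. Hence $\delta_j\le Cd(v_j)$ and $\delta_j\le Cd(v_{j+1})$. By Lemma~\ref{arcs}(iii), this arc contributes at most
$$
C+\frac12\int x'^2\,dt\le C+(v_j+v_{j+1})\delta_j\le C\big(v_jd(v_j)+v_{j+1}d(v_{j+1})\big).
$$
Summation over $j$ proves the assertion.
\cvd

\noindent{\it Proof of Theorem~\ref{rough}.}
Let $f^*=f+\min\{1,x^+\}(\mu x-f)^+$. It satisfies {\bf(B)}, {\bf(L1)} and {\bf(U1)}, so $\cH_{f^*}$ has an a priori bound. Fix $a$ strictly below all critical values of $J_{f^*}$, and then fix a large $M>R_a$.

The family $\cH_{f_M}$ also has an a priori bound. Indeed, {\bf(U1)} excludes $K=N+1$ as before. If $K=N$, Lemma~\ref{wall} with $q=1$ gives $\sigma_j\le Cd(v)/v$, while the first limit in \eqref{L4} gives $I_j/d(v)\to+\infty$. This contradicts \eqref{balance} and \eqref{Ij}.

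For $h\in\{f_M,f^*\}$, define
$$
\tilde h=h+\chi_{M_1}(\mu x-h)\quad(x\ge0)\,,\qquad \tilde h=h+\chi_{M_2}(\nu x-h)\quad(x\le0)\,.
$$
Fix $M_1$ larger than the two a priori bounds. As $M_2$ varies, the functions $\tilde h$ form a family of type II, and we fix $M_2$ larger than its a priori bound. A $T$-periodic solution for $\tilde h$ then stays above $-M_2$. It therefore solves an equation from $\cH_h$, and so stays below $M_1$. Thus it is a solution for $h$, with the same action.

Write $J=J_{\tilde f_M}$, $J^*=J_{\tilde f^*}$, and let $Q$ be the action functional of $\mu x^+-\nu x^-$. By construction $J\ge J^*$, and $J^*$ has no critical value in $(-\infty,a]$. Both $J-Q$ and $J^*-Q$ are bounded and have bounded gradients. The gradient of $Q$ is a positively homogeneous compact perturbation of the identity which vanishes only at $0$. Hence $J$ and $J^*$ satisfy the Palais--Smale condition.

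Next, $\{Q\le-1\}$ is not contractible. Let $Q_\lambda$ be the functionals along the third homotopy of Section~2. Their gradients are Lipschitz, $\|\nabla Q_\lambda(x)\|\ge c\|x\|$, and $|\partial_\lambda Q_\lambda(x)|\le C\|x\|^2$. So the flow
$$
\frac{dx}{d\lambda}=-\partial_\lambda Q_\lambda\,\frac{\nabla Q_\lambda}{\|\nabla Q_\lambda\|^2}
$$
exists on $E\setminus\{0\}$ and preserves $Q_\lambda(x(\lambda))$. It maps $\{Q\le-1\}$ homeomorphically onto the corresponding sublevel set of a nondegenerate quadratic form of index $2N+1$. That set is homotopy equivalent to $S^{2N}$.

We use the deformation lemma \cite[Chapter I]{Ch}: if a $C^1$ functional satisfies the Palais--Smale condition and has no critical value in $[c_1,c_2]$, with $c_2\le+\infty$, then its sublevel set at $c_1$ is a strong deformation retract of the one at $c_2$.

Suppose that $J$ has no critical value in $[a,+\infty)$. Then $\{J\le a\}$ is contractible. Choose $a'<a$ with $\{J^*\le a'\}\subset\{Q\le-1\}$, and then $B>1$ with $\{Q\le-B\}\subset\{J\le a\}\cap\{J^*\le a'\}$. The inclusion of $\{Q\le-B\}$ in $\{Q\le-1\}$ factors as
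$$
\{Q\le-B\}\subset\{J\le a\}\subset\{J^*\le a\}\longrightarrow\{J^*\le a'\}\subset\{Q\le-1\}\,,
$$
where the arrow is a retraction. So this inclusion is null-homotopic. By homogeneity it is also a homotopy equivalence, which is a contradiction.

Hence there is a $T$-periodic solution for $f_M$ with action at least $a$. By Lemma~\ref{action}, $\|x\|_\infty\le R_a<M$, so it solves \eqref{eq}.
\cvd

\section{Equations without periodic solutions}

The idea of forcing an isochronous oscillator to obtain nonexistence is due to Ortega \cite{O} and to Bonheure, Fabry and Smets \cite{BFS}. Our argument is close to that of Ortega and Rojas \cite{OR}. Their theorem for potentials on the whole line requires $V''$ to be bounded, which excludes superlinear walls.

\begin{proposition}\label{none}
Let $D$ satisfy \eqref{D} with $\omega=\omega_K$, and define $V$ by \eqref{V}. For every small $\ee\ne0$, the equation
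\begin{equation}\label{forced}
x''+V'(x)=\ee\cos2\omega t
\end{equation}
has no $T$-periodic solution.
\end{proposition}

\proof
Suppose that there are such solutions for a sequence $0\ne\ee\to0$. The function $r=\sqrt{x'^2+2V(x)}$ satisfies $|(r^2/2)'|\le|\ee|r$, so its oscillation is at most $|\ee|T$. Along a subsequence, $r\to r_0\in[0,+\infty]$ uniformly.

Let $r_0=0$, and let $u$ solve $u''+V'(u)=0$ with the same initial data as $x$. Then $w=(x-u)/\ee$ is $T$-periodic, and
$$
w''+p(t)w=\cos2\omega t\,,\qquad w(0)=w'(0)=0\,,
$$
where $p\to V''(0)=4\omega^2$ uniformly. So $w\to t\sin(2\omega t)/(4\omega)$ in $C^1[0,T]$. This gives $0=w'(T)\to T/2$, which is absurd.

Let $r_0>0$. By \eqref{angle}, $s'\to1$ uniformly, and we may assume that $s(t)\to t+s_0$. Since $s(T)-s(0)$ is a multiple of $L$, it eventually equals $T$. This, and the periodicity of the energy followed by an integration by parts, give
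$$
\int_0^T\frac{\psi(s,r)}r\cos2\omega t\,dt=0\,,\qquad\int_0^TX(s,r)\sin2\omega t\,dt=0\,.
$$
Multiply the first identity by $r(0)$, divide the second by $r(0)$, and pass to the limit:
\begin{equation}\label{lim}
\int_0^T\Psi(t+s_0)\cos2\omega t\,dt=0=\int_0^TY(t+s_0)\sin2\omega t\,dt\,.
\end{equation}
Here $\Psi=\psi(\cdot,r_0)$ and $Y=X(\cdot,r_0)/r_0$ if $r_0$ is finite. If $r_0=+\infty$, both functions equal $\omega^{-1}|\cos\omega s|$, by Claim~\ref{cV}(ii).

In each case $\Psi$ and $Y$ are even, $L$-periodic and strictly decreasing on $[0,L/2]$. Hence $\int_0^T\Psi(s)\cos2\omega s\,ds$ and $\int_0^TY(s)\cos2\omega s\,ds$ are positive. Then \eqref{lim} reduces to $\cos2\omega s_0=0=\sin2\omega s_0$, a contradiction.
\cvd

\noindent{\it Proof of Theorem~\ref{ex}.}
Take $\omega=\omega_N$ and $D(v)=2\sqrt{1+v/(2\omega)}-2$. This function satisfies \eqref{D}, since $0\le-vD''\le D'/2$. We have $v=\omega(2D+D^2/2)$ and $D'=1/(\omega(2+D))$. At $x=-D$ this gives
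$$
V'(x)=-v/D'=\tfrac12\,\omega^2x(x-2)(x-4)\,.
$$
At $x=v/\omega-D=D+D^2/2$ we have $1+D=\sqrt{1+2x}$, and
$$
V'(x)=\frac{\omega v}{1-\omega D'}=\omega^2x\,\frac{4+D}{1+D}=\omega^2\Big(x+\frac{3x}{\sqrt{1+2x}}\Big).
$$
So the equation of Theorem~\ref{ex} is \eqref{forced}.
\cvd

\noindent{\it Proof of Theorem~\ref{sharp}.}
The first assertion follows from Claim~\ref{cD} and Proposition~\ref{none}, with $f=V'(x)-\ee\cos2\omega_Kt$. Taking $K=N$ and $K=N+1$ gives (a).

For (b), take $g=-|x|^p$. By Example~\ref{power}, $(f-\mu_Kx)/d(x)\to(1+\alpha)\omega_K^{2+\alpha}$, so the relevant integral equals $K\kappa\,\omega_K^{1+\alpha}=W_K$. For $K=N$ and the model wall $g/2$, both limits in \eqref{L4} are positive and finite.

For (c), let $\Gamma\in C^1[0,+\infty)$ be concave, with $\Gamma(0)=0$, $\Gamma\to+\infty$ and $\Gamma'\to0$. Define
$$
d(0)=0\,,\qquad d'(v)=\frac2{v^2}\int_0^v\xi\,\Gamma'(\xi)\,d\xi\,.
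$$
Then $d'\ge\Gamma'$, $-vd''=2(d'-\Gamma')\in[0,2d']$, and $\Gamma\le d\le2\Gamma$. By \eqref{dg}, the formula $g(-d(v))=-v/d'(v)$ defines a regular model wall with depth $d$. By \eqref{gK} and \eqref{dg}, for large $x$,
$$
\mu_K\Gamma(\omega_Kx)\le g_K(x)-\mu_Kx\le8\mu_K\Gamma(2\omega_Kx)\,.
$$
Such a $\Gamma$ can be chosen eventually above any given function which is $o(v)$, or eventually below any given function which tends to $+\infty$. The first assertion, with $K=N$ and $K=N+1$ respectively, gives the two counterexamples.
\cvd

\section{Final remarks}

The argument in \cite[Section 2.2]{S} fails where the equation is tested against the Dirichlet eigenfunction of a limit interval $(\xi,\xi+T/K)$. The solutions $x_n$ need not vanish at its ends, and the correct identity is
$$
\int_\xi^{\xi+T/K}(h(t,x_n)-\mu_Kx_n)\sin\omega_K(t-\xi)\,dt=-\omega_K\big(x_n(\xi)+x_n(\xi+T/K)\big).
$$
The right-hand side is omitted there. It is $o(\|x_n\|_\infty)$, but it can be as large as the depth reached in the wall, which is unbounded. Our counterexamples depend on this unboundedness, so they say nothing about the singular and radially symmetric results of \cite{S}.

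Some questions remain open for walls with arbitrary time dependence. We do not know whether the second limit in \eqref{L4} can be dropped. Moreover, Theorem~\ref{rough} gives the sharp order $d(x)$ of the margin but not the sharp constant, which we have obtained only for the walls of Theorems~\ref{exact} and~\ref{weight}.

\begin{thebibliography}{99}

\bibitem{BFS} {\sc D. Bonheure, C. Fabry and D. Smets}, {\em Periodic solutions of forced isochronous oscillators at resonance}, Discrete Contin. Dyn. Syst. {\bf 8} (2002), 907--930.

\bibitem{Ch} {\sc K.-C. Chang}, {\em Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, Boston, 1993.

\bibitem{CM} {\sc D. G. Costa and C. A. Magalh\~aes}, {\em Variational elliptic problems which are nonquadratic at infinity}, Nonlinear Anal. {\bf 23} (1994), 1401--1412.

\bibitem{Da} {\sc E. N. Dancer}, {\em Boundary-value problems for weakly nonlinear ordinary differential equations}, Bull. Austral. Math. Soc. {\bf 15} (1976), 321--328.

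\bibitem{Fa} {\sc C. Fabry}, {\em Landesman--Lazer conditions for periodic boundary value problems with asymmetric nonlinearities}, J. Differential Equations {\bf 116} (1995), 405--418.

\bibitem{FH} {\sc C. Fabry and P. Habets}, {\em Periodic solutions of second order differential equations with superlinear asymmetric nonlinearities}, Arch. Math. {\bf 60} (1993), 266--276.

\bibitem{FG} {\sc A. Fonda and M. Garrione}, {\em A Landesman--Lazer-type condition for asymptotically linear second-order equations with a singularity}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 142} (2012), 1263--1277.

\bibitem{FS} {\sc A. Fonda and A. Sfecci}, {\em A general method for the existence of periodic solutions of differential systems in the plane}, J. Differential Equations {\bf 252} (2012), 1369--1391.

\bibitem{Fu} {\sc S. Fu\v c\'\i k}, {\em Boundary value problems with jumping nonlinearities}, \v Casopis P\v est. Mat. {\bf 101} (1976), 69--87.

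\bibitem{O} {\sc R. Ortega}, {\em Periodic perturbations of an isochronous center}, Qual. Theory Dyn. Syst. {\bf 3} (2002), 83--91.

\bibitem{OR} {\sc R. Ortega and D. Rojas}, {\em Periodic oscillators, isochronous centers and resonance}, Nonlinearity {\bf 32} (2019), 800--832.

\bibitem{S} {\sc A. Sfecci}, {\em Double resonance for one-sided superlinear or singular nonlinearities}, arXiv:1509.08653 (2015). Statements and numbering refer to this version.

\bibitem{S2} {\sc A. Sfecci}, {\em Periodic impact motions at resonance of a particle bouncing on spheres and cylinders}, arXiv:1504.03457 (2015).

\bibitem{U} {\sc M. Urabe}, {\em Potential forces which yield periodic motions of a fixed period}, J. Math. Mech. {\bf 10} (1961), 569--578.

\end{thebibliography}

\noindent Mathematics Subject Classification: 34C25, 34B15

\medbreak
\noindent Keywords: periodic solutions, double resonance, one-sided superlinear growth, Landesman--Lazer condition, isochronous oscillator.

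\end{document}
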